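\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^n \setminus \{0\}}
\newcommand{\sph}{{\mathbb{S}^{n-1}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Singular metrics of constant $Q$-curvature]{Singular metrics of constant $Q$-curvature: short proofs of classification and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n \geq 3$, K\"onig and Laurain classified the finite-volume solutions of $(-\Delta)^{n/2} u = e^{nu}$ on $\mathbb R^n \setminus \{0\}$ and constructed radial solutions with prescribed volume and prescribed behavior at $0$ and $\infty$. We give short, self-contained proofs of both theorems. In the classification, a single truncation of the logarithmic kernel replaces the Campanato-type estimates and treats both ends at once. In the existence proof, the inequality $\max\{r,s\} \geq \sqrt{rs}$ replaces the sharp weighted Moser--Trudinger inequality.
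\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 3$. This note is about the singular Liouville equation
\begin{equation}
\label{eq}
(-\Delta)^{n/2} u = e^{nu} \quad \text{ on } \Rp, \qquad \Lambda := \int_{\R^n} e^{nu} \diff x < \infty.
\end{equation}
Geometrically, \eqref{eq} says that the metric $e^{2u}|\diff x|^2$ has $Q$-curvature one and volume $\Lambda$. Nothing is prescribed at the origin.

To fix the notion of solution, we introduce the inversion and a finite measure which is invariant under it,
\[ x^* := \frac{x}{|x|^2}, \qquad \diff\sigma(x) := \frac{\diff x}{(1+|x|)^{2n}}. \]
Every Schwartz function $\varphi$ satisfies $(-\Delta)^{n/2}\varphi(x) = O(|x|^{-2n})$ at infinity, see \cite[Proposition 2.1]{Hy19}. Hence for $g \in L^1(\sigma)$ a tempered distribution $(-\Delta)^{n/2} g$ is defined by $\varphi \mapsto \int g \, (-\Delta)^{n/2}\varphi \diff x$. We call $u \in L^1_{\mathrm{loc}}(\Rp)$ a solution to \eqref{eq} if $\Lambda < \infty$ and
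\[ \int_{\R^n} u \, (-\Delta)^{n/2} \varphi \diff x = \int_{\R^n} e^{nu} \varphi \diff x \qquad \text{ for all } \varphi \in C_c^\infty(\Rp). \]
For odd $n$, where the operator is nonlocal, we require as usual that $u \in L^1(\sigma)$. This class contains all solutions considered in \cite{KL}.

With $\Lambda_1 := (n-1)!\,|\mathbb S^n|$ and $\gamma_n := \Lambda_1/2$, one has the classical formula
\begin{equation}
\label{fund}
(-\Delta)^{n/2} \ln \frac{1}{|x|} = \gamma_n \delta_0.
\end{equation}
Accordingly, we associate with $u$ the potential
\begin{equation}
\label{def v}
v(x) := \frac{1}{\gamma_n} \int_{\R^n} \ln\left( \frac{1+|y|}{|x-y|} \right) e^{nu(y)} \diff y.
\end{equation}

\subsection{Overview of the problem}

The solutions on all of $\R^n$ were described by Lin \cite{Lin} for $n=4$, by Martinazzi \cite{Ma} for even $n$, and by Jin, Maalaoui, Martinazzi and Xiong \cite{JMMX} and Hyder \cite{Hy19} for odd $n$. Hyder, Mancini and Martinazzi extended this description to conical singularities.

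\begin{theoremA}[\cite{HMM}]
Let $\beta > -1$ and suppose that $(-\Delta)^{n/2} u = e^{nu} - \beta\gamma_n\delta_0$ on $\R^n$, with $\Lambda < \infty$. Then $u - v - \beta \ln|x|$ is a polynomial of degree less than $n$ which is bounded above, and $v(x)/\ln|x| \to -\Lambda/\gamma_n$ as $|x| \to \infty$.
\end{theoremA}

Logarithmic singularities on a punctured ball are studied in \cite{YY}. Arbitrary singularities were treated by K\"onig and Laurain \cite{KL}, who proved the two theorems below.

Their classification starts from a polyharmonic B\^ocher theorem and a Liouville theorem. The difficult part is the asymptotics of $v$. For this they distinguish the cases $\beta < \Lambda/\gamma_n$ and $\beta \geq \Lambda/\gamma_n$, and in the second one they use the Campanato and H\"older estimates of \cite{HMM}. They also propose a shorter route, which for $n \geq 5$ is conditional on a conjecture about polynomials \cite[Conjecture 2.8]{KL}.

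Their existence proof is variational, in the tradition of \cite{ChCh, Hy16}. It rests on a sharp weighted Moser--Trudinger inequality on $\mathbb S^n$, which in turn needs Green's function expansions and an extension of Adams' lemma. Case (b) below with $p = -|x|^2$ had been obtained in \cite{HMM} by a fixed point argument and blow-up analysis.

\subsection{Main results}

We give new proofs of \cite[Theorems 1.1 and 1.2]{KL}. Our main concern is the classification.

\begin{theorem}
\label{thm class}
Let $n \geq 3$. Every solution to \eqref{eq} has the form
\[ u(x) = v(x) + p(x) + q(x^*) + \beta \ln|x|, \]
where $\beta \in \R$ and $p$, $q$ are polynomials of degree at most $n-1$ which are bounded above. Furthermore,
\[ \lim_{x \to 0} \frac{v(x)}{\ln|x|} = 0, \qquad \lim_{|x| \to \infty} \frac{v(x)}{\ln|x|} = -\frac{\Lambda}{\gamma_n}. \]
\end{theorem}

The idea for the limits is to cut the kernel of $v$ at a height which is a large multiple of $|\ln|x||$. The part below the cut contributes $o(|\ln|x||)$ by dominated convergence. Above the cut, the exponential of the kernel absorbs any given power of $|x|$, and the Cauchy--Schwarz inequality shows that the contribution is bounded. Thus the value of $\beta$ plays no role, and we need neither oscillation estimates for $v$ nor regularity of $u$. The decomposition of $u - v$ comes from the Fourier transform, in place of the B\^ocher and Liouville theorems.

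The closest argument we know is that of Huang, Ye and Zhou \cite[Theorem 2.2]{HYZ}. They cut at distance $|x|^{-\lambda-1}$ from $x$, for densities which obey a \emph{pointwise} bound $C(1+|x|^\lambda)$; see also \cite{Li} for related potential estimates. No such bound is available a priori for $e^{nu}$. Our observation is that the exponential integrability of Brezis and Merle \cite{BrMe} can take its place. Lemma \ref{lem BM} is a global form of their estimate, which is also used in \cite{HMM}. Three further ingredients are borrowed: the Fourier argument in Lemma \ref{lem linear} is the standard one (compare \cite{Hy19}), controlling a polyharmonic function by its positive part and its means follows \cite{Ma}, and Lemma \ref{lem poly} is a variant of an argument in \cite{Ma, HMM, KL} based on Gorin's theorem \cite{Go}.

The second theorem is the converse for radial data. In \cite{KL} it is stated with remainders $o(\ln|x|)$.

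\begin{theorem}
\label{thm exist}
Let $n \geq 3$. Call a polynomial \emph{admissible} if it is radial, has degree at most $n-1$ and tends to $-\infty$ at infinity. Let $p$ be admissible and assume one of the following:
\begin{enumerate}
\item[(a)] $q$ is admissible, $\beta \in \R$ and $\Lambda > 0$;
\item[(b)] $q \equiv 0$, $\beta > -1$ and $0 < \Lambda < \Lambda_1(1+\beta)$.
\end{enumerate}
Then \eqref{eq} has a radial solution of volume $\Lambda$ such that
\begin{align*}
u(x) &= q(x^*) + \beta \ln|x| + O(1) && \text{ as } x \to 0, \\
u(x) &= p(x) + \left(\beta - \frac{\Lambda}{\gamma_n}\right) \ln|x| + O(1) && \text{ as } |x| \to \infty.
\end{align*}
\end{theorem}

We prove it by minimizing a free energy over probability densities. This method comes from statistical mechanics \cite{CLMP, Ki} and was applied to prescribed curvature by Chanillo and Kiessling \cite{ChKi}. Recently Li, Li, Wei and Yang \cite{LLWY} used a free energy on the cylinder to construct the radial solutions with $p$ and $q$ constant, and our kernel $H$ is, up to a factor, the spherical average of their cylinder kernel. The point here is that $H \geq 0$. The functional is therefore nonnegative, and the hypotheses (a) and (b) serve only to make one explicit weight integrable. The Moser--Trudinger inequalities of \cite{KL}, which have their own interest, are neither used nor reproved.

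Besides \eqref{fund} and basic distribution theory, we use two textbook results. The first is the Tarski--Seidenberg theorem \cite[Section 2.2]{BCR}: a set defined by polynomial inequalities, logical connectives and quantifiers over real variables is a finite union of sets, each given by finitely many polynomial equations and strict inequalities. The second, needed only for Theorem \ref{thm exist}, is the Dunford--Pettis criterion: on a probability space, a sequence $g_i \geq 0$ with $\int g_i \ln g_i \leq C$ has a weakly convergent subsequence in $L^1$.

\section{Classification results}
\label{sec class}

Theorem \ref{thm class} will follow from two propositions, one in each subsection. We write $f := e^{nu}$ and $m := \Lambda/\gamma_n$, and we work with the symmetric kernel and the potential
\[ k(x,y) := \ln \frac{(1+|x|)(1+|y|)}{|x-y|} \geq 0, \qquad w(x) := \frac{1}{\gamma_n} \int_{\R^n} k(x,y) f(y) \diff y \in [0,\infty]. \]
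Thus
\begin{equation}
\label{v and w}
v(x) = w(x) - m \ln(1+|x|) \geq -m\ln(1+|x|).
\end{equation}
The basic bound on $k$ is
\begin{equation}
\label{k bound}
A := \sup_{y \in \R^n} \int_{\R^n} e^{2k(x,y)} \diff\sigma(x) < \infty.
\end{equation}
Indeed, $|x^*-y^*| = |x-y|/(|x||y|)$ gives $k(x^*,y^*) = k(x,y)$, so we may suppose $|y| \leq 1$. The integral is then at most $4\int |x-y|^{-2}(1+|x|)^{2-2n} \diff x$, which is bounded because $n \geq 3$.

\subsection{The behavior of $u - v$}

\begin{proposition}
\label{prop decomp}
If $u$ solves \eqref{eq}, then $u - v = p(x) + q(x^*) + \beta\ln|x|$ almost everywhere, with $p$, $q$ and $\beta$ as in Theorem \ref{thm class}.
\end{proposition}

We prepare the proof by three lemmas. The first one uses only that $e^{nu}$ is integrable.

\begin{lemma}
\label{lem v}
We have $v \in L^1(\sigma)$ and $(-\Delta)^{n/2} v = f$ as tempered distributions.
\end{lemma}

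\begin{proof}
By \eqref{k bound}, the functions $x \mapsto \ln\frac{1+|y|}{|x-y|} = k(x,y) - \ln(1+|x|)$ are bounded in $L^1(\sigma)$, uniformly in $y$. This gives $v \in L^1(\sigma)$. For a Schwartz function $\varphi$, formula \eqref{fund} and $\int (-\Delta)^{n/2}\varphi \diff x= 0$ yield
\[ \int_{\R^n} \ln\left(\frac{1+|y|}{|x-y|}\right) (-\Delta)^{n/2}\varphi(x) \diff x = \gamma_n \varphi(y). \]
Now multiply by $f(y)/\gamma_n$, integrate and apply Fubini's theorem.
\end{proof}

\begin{lemma}
\label{lem linear}
Let $h \in L^1(\sigma)$ satisfy $(-\Delta)^{n/2} h = 0$ on $\Rp$. Then $h = p(x) + q(x^*) + \beta\ln|x|$ for some $\beta \in \R$ and polynomials $p$, $q$ of degree at most $n-1$.
\end{lemma}

\begin{proof}
Being supported at the origin, $(-\Delta)^{n/2} h$ equals $P(\partial)\delta_0$ for a polynomial $P$. Let $E := -\gamma_n^{-1}\ln|x|$. Testing this identity and \eqref{fund} with functions whose Fourier transform lies in $C_c^\infty(\Rp)$, we get
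\[ |\xi|^n \, \widehat h = P(i\xi) \quad \text{ and } \quad |\xi|^n \widehat E = 1 \qquad \text{ on } \Rp. \]
So the Fourier transform of $h - P(\partial)E$ is supported at the origin, that is, $h - P(\partial) E$ is a polynomial $p$. On $\Rp$ we have
\[ \partial_j \ln|x| = x_j^*, \qquad \partial_j x_l^* = \delta_{jl}|x^*|^2 - 2x_j^* x_l^*, \]
and therefore $P(\partial)E = q(x^*) + \beta\ln|x|$ for a polynomial $q$.

Since $q(x^*)$ is bounded on $\{|x|>1\}$, we have $\int_{|x|>1} |p| \diff\sigma < \infty$. This forces $\deg p \leq n-1$, for otherwise $|p| \geq c|x|^n$ far out in some open cone. The same reasoning applied to $h(x^*) \in L^1(\sigma)$ gives $\deg q \leq n-1$.
\end{proof}

\begin{lemma}
\label{lem poly}
Let $p$ be a polynomial of degree at most $n-1$ such that $\int_{|x|>1} |x|^s e^{np} \diff x$ is finite for some $s \in \R$. Then $p$ is bounded above.
\end{lemma}

\begin{proof}
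For $|x| \geq 2$, the mean value theorem gives $p \geq p(x) - C$ on the ball with center $x$ and radius $|x|^{-n}$. Integrating over this ball, we find $e^{np(x)} \leq C|x|^{n^2-s}$. Hence the nondecreasing function $M(R) := \max_{|x| \leq R} p$ is $O(\ln R)$ as $R \to \infty$.

The Tarski--Seidenberg theorem applies to the graph of $M$. As a graph has no interior points, each of the resulting nonempty pieces satisfies a nontrivial polynomial equation. Multiplying these equations, we obtain
\[ \sum_{j=0}^J a_j(M(R)) \, R^j = 0 \qquad \text{ for all } R > 0, \]
with polynomials $a_j$ and $a_J \not\equiv 0$. Division by $R^J$ shows that $a_J(M(R)) \to 0$ as $R \to \infty$. This rules out $M(R) \to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop decomp}]
By Lemma \ref{lem v}, $h := u - v$ satisfies $(-\Delta)^{n/2}h = 0$ on $\Rp$.

\textit{Step 1. $h \in L^1(\sigma)$.} For odd $n$ this holds because $u, v \in L^1(\sigma)$. For even $n$, the function $h$ is polyharmonic, hence smooth, on $\Rp$, and so is its spherical mean $\bar h$. On radial functions,
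\[ r^n\Delta^{n/2} = \prod_{j=0}^{n/2-1} \left( (r\partial_r)^2 - 4j^2 \right), \]
as one checks on powers of $r$. So $\bar h$ is a linear combination of $\ln r$ and the powers $r^{2j}$ with $|2j| \leq n-2$, and thus $\bar h \in L^1(\sigma)$. Also $h^+ \leq e^{nu} + |v| \in L^1(\sigma)$. Since $|h| = 2h^+ - h$, integration in polar coordinates gives $\int |h| \diff\sigma = \int (2h^+ - \bar h) \diff\sigma < \infty$.

\textit{Step 2. The polynomials.} Lemma \ref{lem linear} now gives $h = p(x) + q(x^*) + \beta\ln|x|$ with the required degrees. By \eqref{v and w},
\[ u \geq p(x) + (\beta - m)\ln|x| - C \ \text{ if } |x| > 1, \qquad u \geq q(x^*) + \beta\ln|x| - C \ \text{ if } |x| < 1. \]
We exponentiate and integrate, substituting $x \mapsto x^*$ in the second region, to get
\[ \int_{|x|>1} |x|^{n(\beta-m)} e^{np} \diff x + \int_{|x|>1} |x|^{-n(\beta+2)} e^{nq} \diff x \leq C\Lambda. \]
By Lemma \ref{lem poly}, $p$ and $q$ are bounded above.
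\end{proof}

\subsection{The asymptotic behavior of $v$ at $0$ and $\infty$}

In terms of $w$, the two limits in Theorem \ref{thm class} are a single statement.

\begin{proposition}
\label{prop asymp}
If $u$ solves \eqref{eq}, then $w$ is locally bounded on $\Rp$, and $w(x) = o(|\ln|x||)$ both as $x \to 0$ and as $|x| \to \infty$.
\end{proposition}

\begin{lemma}
\label{lem BM}
We have $\int_{\R^n} e^{2nw} \diff\sigma < \infty$.
\end{lemma}

\begin{proof}
Write $f = f_1 + f_2$ with $f_1(y) := \min\{f(y), T(1+|y|)^{-2n}\}$, and $w = w_1 + w_2$ accordingly. We fix $T$ so large that $n\|f_2\|_{L^1} \leq \gamma_n$. By \eqref{k bound}, $w_1 \leq TA/\gamma_n$. If $f_2 = 0$ we are done. Otherwise Jensen's inequality gives
\[ e^{2nw_2(x)} \leq \int_{\R^n} e^{2k(x,y)} \frac{f_2(y)}{\|f_2\|_{L^1}} \diff y, \]
and so $\int e^{2nw_2} \diff\sigma \leq A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop asymp}]
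We measure the distance to $\{0, \infty\}$ by
\[ d(x) := \min\left\{ \frac{1}{1+|x|}, \, 1 - \frac{1}{1+|x|} \right\} \leq \frac12. \]
It satisfies
\begin{equation}
\label{d lip}
|d(x) - d(y)| \leq \left| \frac{1}{1+|x|} - \frac{1}{1+|y|} \right| \leq e^{-k(x,y)}.
\end{equation}
Proposition \ref{prop decomp} and $v \leq w$ give $f(y) \leq C|y|^{n\beta}e^{nw(y)}$. Hence, with $N := n|\beta| + 2n$,
\begin{equation}
\label{f bound}
f(y) \diff y \leq C \, d(y)^{-N} e^{nw(y)} \diff\sigma(y).
\end{equation}
For $x \neq 0$, we cut the kernel at the height $L(x) := 2N \ln(1/d(x))$. If $k(x,y) > L(x)$, then \eqref{d lip} gives $d(y) \geq d(x) - d(x)^{2N} \geq d(x)/2$, and consequently
\[ d(y)^{-N} \leq 2^N e^{L(x)/2} \leq 2^N e^{k(x,y)/2}. \]
Using \eqref{f bound}, the inequality $k \leq e^{k/2}$ and Cauchy--Schwarz, we obtain
\[ \int_{\{k(x,\cdot) > L(x)\}} k(x,y) f(y) \diff y \leq C\int_{\R^n} e^{k(x,y)} e^{nw(y)} \diff\sigma(y) \leq C A^{1/2} \left( \int_{\R^n} e^{2nw} \diff\sigma \right)^{1/2}. \]
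By Lemma \ref{lem BM}, the right side is a finite constant independent of $x$. Therefore
\[ 0 \leq \frac{\gamma_n w(x)}{L(x)} \leq \int_{\R^n} \min\left\{ \frac{k(x,y)}{L(x)}, 1 \right\} f(y) \diff y + \frac{C}{L(x)}. \]
In particular $w$ is locally bounded on $\Rp$. Now let $x \to 0$ or $|x| \to \infty$. Then $L(x) \sim 2N|\ln|x|| \to \infty$, while $k(x,y)$ has a finite limit for each $y \neq 0$. By dominated convergence, the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
The decomposition is Proposition \ref{prop decomp}, and the limits follow from Proposition \ref{prop asymp} and \eqref{v and w}. Finally, $f$ is locally bounded on $\Rp$ by \eqref{f bound}, so $v$ is continuous there. Thus $u$ has a continuous representative, for which the decomposition holds at every $x \neq 0$.
\end{proof}

\section{Proof of Theorem \ref{thm exist}}
\label{sec exist}

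From Section \ref{sec class} we only need Lemma \ref{lem v}. Given $p$, $q$, $\beta$ and $\Lambda$, we put
\[ h(x) := p(x) + q(x^*) + \beta\ln|x|, \qquad m := \frac{\Lambda}{\gamma_n}, \qquad a := nm. \]

\begin{proof}[Proof of Theorem \ref{thm exist}]
\textit{Step 1. The weight and the kernel.} The function $W := |x|^{-a/2} e^{nh}$ is integrable on $\R^n$. Indeed, an admissible polynomial is at most $C - c|x|^2$, which settles infinity, and in case (a) also the origin. In case (b), integrability at the origin means $n\beta - a/2 > -n$, and this is exactly the condition $\Lambda < \Lambda_1(1+\beta)$. Let $\nu$ be the probability measure proportional to $W \diff x$.

For $|x| = r > 0$ and $|y| = s > 0$, define the symmetric kernel
\[ H(x,y) := \frac{1}{|\sph|} \int_\sph \ln \frac{|re_1 - s\omega|}{\sqrt{rs}} \diff\omega. \]
Since $\ln|\cdot|$ is subharmonic, the mean of $\ln|re_1 - s\omega|$ is at least $\ln r$, and by symmetry at least $\ln s$. It is also at most $\ln(r+s)$. As $\max\{r,s\}/\sqrt{rs} = e^{|\ln r - \ln s|/2}$, we get
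\begin{equation}
\label{H bounds}
0 \leq \tfrac12 \big| \ln|x| - \ln|y| \big| \leq H(x,y) \leq \tfrac12 \big| \ln|x| - \ln|y| \big| + \ln 2.
\end{equation}

\textit{Step 2. Minimizing the free energy.} For $g \geq 0$ with $\int g \diff\nu = 1$, let
\[ \mathcal F[g] := \int g\ln g \diff\nu + \frac a2 \iint H(x,y) g(x) g(y) \diff\nu(x) \diff\nu(y). \]
Both terms are nonnegative, by Jensen's inequality and \eqref{H bounds}. Both are finite if $g$ is the normalized indicator function of an annulus.

Along a minimizing sequence $(g_i)$ the entropy $\int g_i \ln g_i \diff\nu$ is bounded, and the entropy of $g_i \otimes g_i$ with respect to $\nu \otimes \nu$ is twice as large. By the Dunford--Pettis criterion we may assume that $g_i \rightharpoonup g$ in $L^1(\nu)$ and $g_i \otimes g_i \rightharpoonup G$ in $L^1(\nu\otimes\nu)$. Testing on product sets shows that $G = g \otimes g$. On nonnegative functions, the maps $g \mapsto \int g \ln g \diff\nu$ and $G \mapsto \iint HG \diff\nu \diff\nu$ are convex, and lower semicontinuous in $L^1$ by Fatou's lemma. So they are weakly lower semicontinuous, and $g$ is a minimizer.

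\textit{Step 3. The Euler--Lagrange equation.} The radial function
\[ U(x) := \int H(x,y) g(y) \diff\nu(y) \]
is finite at some point, because $\mathcal F[g] < \infty$. By \eqref{H bounds}, it follows first that $\int |\ln|y|| \, g \diff\nu < \infty$, and then that
\begin{equation}
\label{U asymp}
U(x) = \tfrac12 \big|\ln|x|\big| + O(1) \qquad \text{ uniformly on } \Rp.
\end{equation}
Let $\tilde g := e^{-aU} / \int e^{-aU} \diff\nu$. By \eqref{U asymp}, both $\tilde g$ and $\tilde g \ln|x|$ are bounded, so all integrals in the next display are finite. For $t \in (0,1)$, minimality and the convexity of the entropy give
\begin{align*}
0 \leq \frac{\mathcal F[g + t(\tilde g - g)] - \mathcal F[g]}{t} &\leq \int (\tilde g\ln\tilde g - g\ln g) \diff\nu + a\int U (\tilde g - g) \diff\nu + O(t) \\
&= -\int g \ln\frac{g}{\tilde g} \diff\nu + O(t),
\end{align*}
where we used that $aU + \ln\tilde g$ is constant. Thus $\int g\ln(g/\tilde g) \diff\nu \leq 0$. By the equality case of Jensen's inequality, $g = \tilde g$.

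\textit{Step 4. The solution.} Define the radial function $u$ by $e^{nu} \diff x = \Lambda \tilde g \diff\nu$. Then $\int e^{nu} \diff x = \Lambda$ and
\begin{equation}
\label{def u}
u = h - \frac m2 \ln|x| - mU + \text{const}.
\end{equation}
By \eqref{U asymp}, $u = h - m\ln\max\{1,|x|\} + O(1)$. This gives $u \in L^1(\sigma)$ and both expansions in the theorem.

It remains to verify the equation. Since $g = \tilde g$ is radial, the average in the definition of $H$ can be dropped when we compute $U$. With $v$ as in \eqref{def v}, we find
\[ mU(x) = \frac{1}{\gamma_n}\int_{\R^n} \ln\left( \frac{|x-y|}{\sqrt{|x||y|}} \right) e^{nu(y)} \diff y = -v(x) - \frac m2\ln|x| + \text{const}. \]
Hence \eqref{def u} reads $u = v + h + \text{const}$. In view of Lemma \ref{lem v}, it suffices to show that $h + \text{const}$ is annihilated by $(-\Delta)^{n/2}$ on $\Rp$.

This function is a linear combination of $\ln|x|$ and the powers $|x|^{\pm 2j}$ with $0 \leq 2j \leq n-1$. Let $\varphi \in C_c^\infty(\Rp)$ and $\psi := (-\Delta)^{n/2}\varphi$. The integral $\int |x|^{2j}\psi \diff x$ is a multiple of $\Delta^j(|\xi|^n\widehat\varphi)(0)$, which vanishes since $2j < n$. For $j \geq 1$, the power $|x|^{-2j}$ is a multiple of $\Delta^j\ln|x|$, because $\Delta\ln|x| = (n-2)|x|^{-2}$ and $\Delta|x|^{-2i} = -2i(n-2-2i)|x|^{-2i-2}$. Finally, for $0 \leq 2j \leq n-1$, integration by parts and \eqref{fund} give
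\[ \int_{\R^n} (\Delta^j\ln|x|) \, \psi \diff x = \int_{\R^n} \ln|x| \, (-\Delta)^{n/2}\Delta^j\varphi \diff x = -\gamma_n \Delta^j\varphi(0) = 0. \]
No boundary terms occur, since $2j < n$ and all derivatives of $\psi$ are $O(|x|^{-2n})$ at infinity. So $u$ solves \eqref{eq}.
\end{proof}

\end{document}
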